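\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coindex}{coindex}

\title{Spanning trees, Lipschitz retraction\\ and distortion in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher proved that the stabilizer in $\Out(F_n)$ of the conjugacy
class of a proper, nontrivial free factor is a Lipschitz retract when the factor
has corank one, and is distorted otherwise. We give a short proof of this theorem
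and of its extensions to all free splittings and all free factor systems. The
retraction is read off from spanning trees of covering graphs. Distortion is
detected by killing a free factor, which turns certain short elements of
$\Out(F_n)$ into exponentially large powers of a single automorphism. One
elementary counting lemma serves for both halves.
\end{abstract}

Let $H<G$ be finitely generated groups, each with a word metric. The subgroup $H$
is \emph{undistorted} if the two resulting metrics on $H$ are bi-Lipschitz
equivalent. It is a \emph{Lipschitz retract} if some Lipschitz map $G\to H$ is the
identity on $H$, and this implies that it is undistorted. We call $H$
\emph{exponentially distorted} if it contains a sequence whose word length grows
at most linearly in $G$ and at least exponentially in $H$.

Fix $n\ge2$. For a free factor $A<F_n$, write $\Stab[A]<\Out(F_n)$ for the
stabilizer of its conjugacy class. Handel and Mosher found that the geometry of
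this subgroup is decided by the corank of $A$.

\begin{theorem}[\cite{HM}]\label{ThmCorank}
Let $A$ be a free factor of $F_n$ other than $1$ and $F_n$.
\begin{enumerate}
\item When $\rank(A)=n-1$, the group $\Stab[A]$ is a Lipschitz retract of
$\Out(F_n)$, hence undistorted.
\item When $\rank(A)\le n-2$, it is exponentially distorted in $\Out(F_n)$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give an elementary proof. The same argument yields
the more general theorems of \cite{HM}, which we state next.

\subsection*{Free splittings and free factor systems.}

A \emph{free splitting} is a minimal action of $F_n$, with trivial edge
stabilizers, on a simplicial tree $T$ that is not a point. Its stabilizer
$\Stab[T]$ consists of the outer classes of those $\Phi\in\Aut(F_n)$ for which
there is a simplicial automorphism $\eta$ of $T$ with $\eta(gx)=\Phi(g)\eta(x)$.
(To allow homeomorphisms $\eta$, first erase the vertices of valence two.)

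\begin{theorem}[\cite{HM}]\label{ThmSplitting}
For every free splitting $T$, the group $\Stab[T]$ is a Lipschitz retract of
$\Out(F_n)$.
\end{theorem}

A free factorization $F_n=A_1*\cdots*A_K*F_N$, with $K\ge1$, $N\ge0$ and each
$A_i$ nontrivial, determines a \emph{free factor system}
$\F=\{[A_1],\dots,[A_K]\}$. Let $\Stab(\F)<\Out(F_n)$ be the stabilizer of this
set, and put
\[
\coindex(\F)=(n-1)-\sum_i(\rank(A_i)-1)=K+N-1 .
\]
Theorem~\ref{ThmCorank} is the case $K=1$ of the following.

\begin{theorem}[\cite{HM}]\label{ThmCoindex}
The group $\Stab(\F)$ is a Lipschitz retract of $\Out(F_n)$ if $\coindex(\F)=1$,
and is exponentially distorted if $\coindex(\F)\ge2$.
\end{theorem}

We also recover the retractions from which Handel and Mosher deduce exponential
lower bounds for the Dehn functions of $\Aut(F_n)$ and $\Out(F_n)$.

\begin{corollary}[\cite{HM}]\label{CorAut}
The natural copies of $\Aut(F_{n-1})$ in $\Aut(F_n)$ and in $\Out(F_n)$ are
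Lipschitz retracts.
\end{corollary}

\subsection*{Proofs of retraction and distortion.}

Here is the retraction in the case $F_n=A*\gen t$. Given a basis of $F_n$, choose
a spanning tree of the corresponding Schreier graph of $A$. This determines a
basis $\B$ of $A$, and it writes each $g\in F_n$ as an element $\pi(g)\in A$ times
a coset representative. For large $k$ the elements $\pi(t^k)$ and $\pi(t^{-k})$
take constant values $u$ and $u'$. The retraction replaces the given basis by
$\B\cup\{u^{-1}tu'\}$. It is Lipschitz because a path in a spanning tree uses each
edge at most once, and so, after a bounded change of basis, it crosses only
boundedly many edges outside any new spanning tree (Lemma~\ref{LemCount}).

For distortion, take a basis containing $a\in A$ and two elements $b,c$ outside
$A$. Let $\phi_k$ conjugate $c$ by the $k$th Fibonacci word in $a,b$. This element
has length $O(k)$ in $\Out(F_n)$. Killing $A$ defines a homomorphism from
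$\Stab[A]$ to the automorphism group of the quotient, and the image of $\phi_k$
conjugates $c$ by $b^{\nu_k}$, where $\nu_k$ is the $k$th Fibonacci number.
Lemma~\ref{LemCount}, applied to $\gen b$, bounds the length of this image below
by a multiple of $\nu_k$.

\subparagraph{Earlier work.}
The proofs in \cite{HM} take place in the spine of outer space. For retraction,
Handel and Mosher associate a subcomplex to $T$ and identify it with a product of
spaces of multiply pointed marked graphs. For distortion, they associate a
subcomplex to $\F$, prove that it is connected, and follow a crossing number along
its edges, treating $K=1$, $K=2$ and $K\ge3$ in turn. Hamenst\"adt and Hensel
\cite{HH} reproved the retraction theorem for one-edge splittings, and for
$\Aut(F_{n-1})$, by surgery on sphere systems. Their proof uses Laudenbach's
theorem, Hatcher's normal form, and Mosher's quasi-isometric section of
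$\Aut(F_n)\to\Out(F_n)$. We know of no other proof of the distortion theorem. The
argument below needs none of these spaces or theorems.

Two ideas are taken from \cite{HM}. One is to let a fixed point at infinity, such
as $\lim t^k$, decide where an edge is attached. The other is to conjugate a fixed
automorphism by powers of an exponentially growing one, a device that already
appears in \cite{BV95}. Restriction to the cover belonging to a subgroup is used
in \cite{HM} and by Bridson and Vogtmann \cite{BV12}. The description of
$\Stab[T]$ in Section~\ref{SecSplitting} is standard \cite{BJ,Lev}, the normal
forms in Section~\ref{SecCoindexOne} are an algebraic version of
\cite[Corollary~3.2.2]{BFH00}, and Lemma~\ref{LemPowers} is a special case of a
theorem of Alibegovi\'c \cite{Ali}. We prove all three. What appears to be new is
the spanning tree count, which replaces the complexes, and the use of a quotient to
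detect distortion.

\subsection*{Contents.}

Section~\ref{SecPrelim} contains the counting lemma. Section~\ref{SecRetract}
constructs the retraction and proves Theorem~\ref{ThmSplitting} and
Corollary~\ref{CorAut}. Section~\ref{SecFactors} proves Theorem~\ref{ThmCoindex},
and with it Theorem~\ref{ThmCorank}. The distortion proof, in
Section~\ref{SecDistortion}, can be read directly after Section~\ref{SecPrelim}.

\section{Preliminaries}\label{SecPrelim}

We use Nielsen's theorem that $\Aut(F_n)$ is finitely generated, and the basic
theory of groups acting on trees \cite[Chapter~I]{Serre}.

For the word ``distorted'' to apply to $\Stab(\F)$, that group must be finitely
generated. This is known: the subgroup of $\Out(F_n)$ fixing each of finitely many
conjugacy classes of finitely generated subgroups is finitely presented, by work
of Gersten and Kalajd\v{z}ievski; see \cite[Theorem~1.1]{BFH23}. None of our
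estimates depends on this fact.

\subsection{Lipschitz retracts}

Word metrics are left invariant. Recall that a homomorphism between finitely
generated groups is Lipschitz, and that a subgroup of finite index is finitely
generated and undistorted.

\begin{lemma}\label{LemCriterion}
Let $G$ have a finite symmetric generating set $\Sigma$, and let $H_0<H<G$ with
$[H:H_0]<\infty$. Suppose that $r\colon G\to H_0$ is the identity on $H_0$, and
that
\[
D=\{\,r(g)^{-1}r(gs) : g\in G,\ s\in\Sigma\,\}
\]
is finite. Then $H$ is finitely generated and is a Lipschitz retract of $G$.
\end{lemma}

\begin{proof}
If $d_G(g,g')=k$ then $r(g)^{-1}r(g')$ is a product of $k$ elements of $D$. Hence
$D$ generates $H_0$, the group $H$ is finitely generated, and $r\colon G\to H$ is
Lipschitz. Each $h\in H$ is a bounded distance, in both metrics, from some
$h_0=r(h_0)\in H_0$, so $d_H(r(h),h)$ is bounded. Redefine $r$ to be the identity
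on $H$. This bounded change leaves it Lipschitz, because distinct points of $G$
are at distance at least $1$.
\end{proof}

\subsection{Graphs and twisted trees}

Maps between graphs take vertices to vertices and edges to edge paths. A map has
\emph{multiplicity at most $L$} if each edge of the target is crossed at most $L$
times in total by the images of the edges of the domain.

Let $\Gamma$ be a finite connected graph whose universal cover $S$ has deck group
$F_n$, acting by $(g,x)\mapsto gx$. For $\Phi\in\Aut(F_n)$, let $S_\Phi$ be the
tree $S$ with the action $g\cdot x=\Phi^{-1}(g)x$.

\begin{lemma}\label{LemTwist}
Let $h\colon\Gamma\to\Gamma$ be a homotopy equivalence of multiplicity at most $L$
that represents the outer class of $\Phi^{-1}\Phi'$. Then some lift of $h$ is an
$F_n$-equivariant map $S_{\Phi'}\to S_\Phi$ of multiplicity at most $L$.
\end{lemma}

\begin{proof}
Some lift $f$ satisfies $f(gx)=\Phi^{-1}\Phi'(g)f(x)$, which is the required
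equivariance. As $\Phi^{-1}\Phi'$ is bijective, the crossings of an edge of $S$
under $f$ correspond bijectively to the crossings of its projection under $h$.
\end{proof}

\subsection{Tiles}\label{SecTiles}

Let $A$ be a free group of finite rank $\rho$ acting freely on a tree $S$. The
action need not be minimal. A \emph{tile} is a subtree $\tau\subset S$ containing
exactly one vertex of each $A$-orbit, that is, a lift of a spanning tree of $S/A$.
The translates of $\tau$ partition the vertices of $S$. For a vertex $x$, define
$\pi_\tau(x)\in A$ by $x\in\pi_\tau(x)\tau$. An edge lying in no translate of
$\tau$ is a \emph{wall}.

Collapsing each translate of $\tau$ to a point gives a tree on whose vertices $A$
acts simply transitively. As in the usual proof of the Nielsen--Schreier theorem
\cite[I.3.3]{Serre}, this is the Cayley tree of a basis $\B_\tau$ of $A$, and
$\B_\tau^{\pm1}$ is the set of $b$ for which a wall joins $\tau$ to $b\tau$. Write
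$\abs{\cdot}_\tau$ for word length in this basis. The walls form $\rho$ orbits,
and a path from $x$ to $y$ crosses at least $\abs{\pi_\tau(x)^{-1}\pi_\tau(y)}_\tau$
of them. For $a\in A$ we have
\begin{equation}\label{EqTranslate}
\B_{a\tau}=a\B_\tau a^{-1},\qquad \pi_{a\tau}(x)=\pi_\tau(x)a^{-1}.
\end{equation}

\begin{lemma}[Counting lemma]\label{LemCount}
Let $A$ act freely on trees $S$ and $S'$ with tiles $\tau$ and $\tau'$. Let
$f\colon S'\to S$ be an $A$-equivariant map of multiplicity at most $L$ that takes
some vertex $x_0\in\tau'$ into $\tau$. Then:
\begin{enumerate}
\item $\abs{\pi_\tau(f(x))^{-1}\pi_{\tau'}(x)}_\tau\le\rho L$ for every vertex $x$
of $S'$;
\item $\abs{b}_\tau\le3\rho L$ for every $b\in\B_{\tau'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the edges of a path $p$ in $S'$ lie in distinct $A$-orbits, and let
$w$ be a wall of $\tau$. For an edge $\epsilon$ of $p$, a crossing of $aw$ by
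$f(\epsilon)$ translates to a crossing of $w$ by $f(a^{-1}\epsilon)$. The edge
$a^{-1}\epsilon$ determines both $\epsilon$ and $a$, so distinct crossings remain
distinct. Thus $f(p)$ crosses the orbit of $w$ at most $L$ times, and it crosses
at most $\rho L$ walls in all. This applies when $p$ is a single edge, and when
$p$ is an arc in a translate of $\tau'$.

In (1) we may assume by equivariance that $x\in\tau'$, and then we take
$p=[x_0,x]$. In (2), the arc $[x_0,bx_0]$ consists of an arc in $\tau'$, one edge,
and an arc in $b\tau'$. Its image therefore runs from $\tau$ to $b\tau$ across at
most $3\rho L$ walls.
\end{proof}

The function $\pi_\tau$ also has values at infinity.

\begin{lemma}\label{LemEnds}
Let $F_n$ act freely on a tree $S$, let $\tau$ be a tile for a finitely generated
subgroup $A$, and let $c\in F_n$ have no positive power in $A$. There is an
element $\pi_\tau(c^\infty)\in A$ such that, for each vertex $x$, we have
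$\pi_\tau(c^kx)=\pi_\tau(c^\infty)$ for all large $k$.
\end{lemma}

\begin{proof}
For any edge $\epsilon$ the edges $c^k\epsilon$ lie in distinct $A$-orbits, so
only finitely many of them are walls. Given vertices $x,y$, it follows that for
large $k$ the arc $c^k[x,y]$ contains no wall, and so
$\pi_\tau(c^kx)=\pi_\tau(c^ky)$. Taking $y=cx$ shows that $\pi_\tau(c^kx)$ is
eventually constant. Taking $y$ arbitrary shows that the constant is independent
of $x$.
\end{proof}

\section{Lipschitz retracts of $\Out(F_n)$}\label{SecRetract}

\subsection{Graphs of roses and their standard maps}

Let $\Gamma$ be obtained from a finite connected graph $X$ by attaching a finite
rose $R_v$, possibly with no petals, at each vertex $v$. Assume that $\Gamma$ has
no vertex of valence one, and identify the deck group of its universal cover $S$
with $F_n$. A \emph{lifted rose} is a component of the preimage in $S$ of some
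$R_v$. Collapsing every lifted rose to a point gives an $F_n$-tree $T_\Gamma$.

Let $A_v=\pi_1(R_v,v)$, with the basis $\B_v$ given by the petals. Fix a lift
$\tilde v$ of each $v$. We identify $A_v$ with the stabilizer of the lifted rose
through $\tilde v$, so that the lift of $a\in A_v$ starting at $\tilde v$ ends at
$a\tilde v$. For an oriented edge $e$ of $X$, let $\bar e$ be its reverse, $o(e)$
its initial vertex, and $\tilde e$ its lift starting at the chosen lift of $o(e)$.

Consider tuples $\gamma=(\alpha_v,u_e)$ with one entry $\alpha_v\in\Aut(A_v)$ for
each vertex and one entry $u_e\in A_{o(e)}$ for each oriented edge of $X$. The
\emph{standard map} $h_\gamma\colon\Gamma\to\Gamma$ fixes the vertices and is
given by
\[
b\mapsto\alpha_v(b)\quad(b\in\B_v),\qquad e\mapsto u_e^{-1}\,e\,u_{\bar e}.
\]
The tuples form a group under
$\gamma\gamma'=(\alpha_v\alpha'_v,\ u_e\,\alpha_{o(e)}(u'_e))$, and
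$h_\gamma h_{\gamma'}$ is homotopic to $h_{\gamma\gamma'}$ relative to the
vertices. So $h_\gamma$ represents an element $[\gamma]\in\Out(F_n)$, and
$\gamma\mapsto[\gamma]$ is a homomorphism. Call its image $H_\Gamma$. Note that
\begin{equation}\label{EqQuotient}
\gamma^{-1}\gamma'=\bigl(\alpha_v^{-1}\alpha'_v,\ \alpha_{o(e)}^{-1}(u_e^{-1}u'_e)\bigr).
\end{equation}
A lift of $h_\gamma$ to $S$ permutes the vertices and induces a simplicial
automorphism of $T_\Gamma$; in both cases a lift of $h_{\gamma^{-1}}$ supplies the
inverse.

\begin{proposition}\label{PropRetract}
A subgroup of $\Out(F_n)$ that contains $H_\Gamma$ with finite index is finitely
generated and is a Lipschitz retract of $\Out(F_n)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{PropRetract}}

Since $\Gamma$ has no vertex of valence one, each oriented edge $e$ of $X$ is the
first edge of an immersed circuit. Choose one, put $v=o(e)$, and let $c_e\in F_n$
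take $\tilde v$ to the end of the lift of this circuit starting at $\tilde v$.
Then
\begin{equation}\label{EqSeparates}
\text{the arc $[\tilde v,c_e^k\tilde v]$ begins with $\tilde e$, for every $k\ge1$.}
\end{equation}
In particular $c_e$ has no positive power in $A_v$.

\paragraph{Readings.}
Given $\phi\in\Out(F_n)$, choose a representative $\Phi$. For each $v$ choose a
tile $\tau_v\subset S_\Phi$ for $A_v$, and an automorphism $\alpha_v$ of $A_v$
taking $\B_v$ to $\B_{\tau_v}$. For $o(e)=v$, use Lemma~\ref{LemEnds} to define
\[
u_e=\pi_{\tau_v}(c_e^\infty).
\]
We call any tuple $\gamma=(\alpha_v,u_e)$ obtained in this way a \emph{reading} of
$\phi$.

The tiles may be translated without changing $[\gamma]$. Indeed, by
\eqref{EqTranslate}, replacing $\tau_v$ by $a\cdot\tau_v$ with $a\in A_v$ gives
the reading in which $\alpha_v$ becomes $a\,\alpha_v(\cdot)\,a^{-1}$, and $u_e$
becomes $u_ea^{-1}$ whenever $o(e)=v$. The new standard map is homotopic to the
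old one, by dragging the image of $v$ around the loop $a$.

\paragraph{Every tuple $\gamma$ is a reading of $[\gamma]$.}
Let $\gamma=(\alpha_v,u_e)$ and let $\Phi$ represent $[\gamma]$. By
Lemma~\ref{LemTwist}, $h_\gamma$ has an equivariant lift $f\colon S_\Phi\to S$.
Fix $v$, let $x$ be the vertex with $f(x)=\tilde v$, and let $C$ be the lifted
rose through $x$.

For $a\in A_v$ and $b\in\B_v$, the lift of $b$ starting at $a\cdot x$ maps to the
lift of $\alpha_v(b)$ starting at $a\tilde v$, so it ends at
$a\alpha_v(b)\cdot x$. Thus $C$ is the Cayley tree of $A_v$ for the basis
$\alpha_v(\B_v)$, with vertices $a\cdot x$. The points of $S_\Phi$ whose nearest
point in $C$ is $x$ therefore form a tile $\tau$. Its walls are the edges of $C$,
and we may take $\B_\tau=\alpha_v(\B_v)$.

Suppose $o(e)=v$, and let $e'$ be the lift of $e$ starting at $u_e\cdot x$. Then
$f(e')$ is the lift of $u_e^{-1}eu_{\bar e}$ starting at $u_e\tilde v$, so the
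automorphism of $T_\Gamma$ induced by $f$ takes $e'$ to $\tilde e$. By
\eqref{EqSeparates}, the edge $e'$ separates $C$ from $c_e^k\cdot x$ for all
$k\ge1$. Hence $c_e^k\cdot x\in u_e\cdot\tau$, and $\pi_\tau(c_e^\infty)=u_e$, as
required.

\medskip
Now choose a reading $\gamma$ of each $\phi\in\Out(F_n)$, arranging that
$[\gamma]=\phi$ when $\phi\in H_\Gamma$, and set $r(\phi)=[\gamma]$. The map
$r\colon\Out(F_n)\to H_\Gamma$ is the identity on $H_\Gamma$. By
Lemma~\ref{LemCriterion}, only the following step remains.

\paragraph{The elements $r(\phi)^{-1}r(\phi s)$ form a finite set.}
Here $s$ ranges over a finite symmetric generating set of $\Out(F_n)$. Choose $L$
so that each $s$ is represented by a map $\Gamma\to\Gamma$ of multiplicity at most
$L$. Let $\gamma$ and $\gamma'$ be the chosen readings of $\phi$ and $\phi s$, made
from tiles $\tau_v\subset S_\Phi$ and $\tau'_v\subset S_{\Phi'}$.
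Lemma~\ref{LemTwist} gives an $F_n$-equivariant map $f\colon S_{\Phi'}\to S_\Phi$
of multiplicity at most $L$. Translate each $\tau'_v$ so that $f$ takes one of its
vertices into $\tau_v$; this does not change $[\gamma']$.

Apply Lemma~\ref{LemCount} to $A_v$, whose rank is at most $n$. In part (1) use
the vertex $c_e^k\cdot y$, where $y$ is any vertex of $S_{\Phi'}$ and $k$ is
large; its image is $c_e^k\cdot f(y)$. For $o(e)=v$ and $b\in\B_v$ we obtain
\[
\abs{u_e^{-1}u'_e}_{\tau_v}\le nL,\qquad \abs{\alpha'_v(b)}_{\tau_v}\le3nL .
\]
Since $\alpha_v^{-1}$ takes $\B_{\tau_v}$ to $\B_v$, the words
$\alpha_v^{-1}(u_e^{-1}u'_e)$ and $\alpha_v^{-1}\alpha'_v(b)$ have length at most
$3nL$ in the fixed basis $\B_v$. By \eqref{EqQuotient} there are only finitely
many possibilities for $\gamma^{-1}\gamma'$, and hence for
$r(\phi)^{-1}r(\phi s)=[\gamma^{-1}\gamma']$. \qed

\subsection{Free splittings: proof of Theorem~\ref{ThmSplitting}}\label{SecSplitting}

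Form $\Gamma$ from $X=T/F_n$ by attaching at each vertex a rose whose rank is that
of the vertex group. By Bass--Serre theory we may identify $T$ with $T_\Gamma$. A
vertex of $\Gamma$ of valence one would give a leaf of $T$, contrary to
minimality. Lifts of standard maps induce automorphisms of $T$, so
$H_\Gamma<\Stab[T]$. By Proposition~\ref{PropRetract} it suffices to show that the
index is finite.

The pairs $(\Phi,\eta)$ in the definition of $\Stab[T]$ form a group that maps
onto $\Stab[T]$ and acts on the finite graph $X$. Those pairs that fix every
vertex and oriented edge of $X$ form a subgroup of finite index. Take such a pair.
Regard the lifted rose $C_v$ through $\tilde v$ as a vertex of $T$, and choose
$g_v\in F_n$ with $\eta(C_v)=g_vC_v$. Then $\Phi(A_v)=g_vA_vg_v^{-1}$.

Define $f\colon S\to S$ on vertices by $f(g\tilde v)=\Phi(g)g_v\tilde v$, and send
each edge to the arc joining the images of its endpoints. Then $f$ descends to a
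map $h\colon\Gamma\to\Gamma$ that fixes the vertices and represents the outer
class of $\Phi$. It preserves $R_v$, on which it induces the automorphism
$a\mapsto g_v^{-1}\Phi(a)g_v$. The arc $f(\tilde e)$ joins two lifted roses that
are adjacent along $\eta(\tilde e)$, and $\eta(\tilde e)$ is a lift of $e$. So
$h(e)$ consists of a loop in a rose, the edge $e$, and a loop in a rose. Thus $h$
is a standard map, and the class of $\Phi$ lies in $H_\Gamma$. \qed

\subsection{The subgroup $\Aut(F_{n-1})$: proof of Corollary~\ref{CorAut}}\label{SecAut}

Write $F_n=A*\gen t$, and embed $\Aut(A)$ in $\Aut(F_n)$ by fixing $t$. Let $X$ be
a single loop $t$, and attach a rose for $A$ to form $\Gamma$. Then $H_\Gamma$
consists of the classes of the automorphisms that preserve $A$ and send $t$ into
$AtA$.

Each such class has a representative that preserves $A$ and sends $t$ into $tA$.
It is unique, because a nontrivial free factor is its own normalizer and
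$ata^{-1}\notin tA$ for $1\ne a\in A$. These representatives form a group, so
restricting them to $A$ defines a homomorphism $H_\Gamma\to\Aut(A)$. By
Proposition~\ref{PropRetract} we have Lipschitz maps
\[
\Aut(A)\to\Aut(F_n)\to\Out(F_n)\to H_\Gamma\to\Aut(A)
\]
whose composition is the identity. Both retractions follow. \qed

\section{Free factor systems}\label{SecFactors}

We prove Theorem~\ref{ThmCoindex}. Words in $F_n=A_1*\cdots*A_K*F_N$ are written
in a union of bases of the factors.

\subsection{Coindex one}\label{SecCoindexOne}

Here $(K,N)$ is $(1,1)$ or $(2,0)$. In each case we find $\Gamma$ for which
$H_\Gamma$ has index at most two in $\Stab(\F)$. Proposition~\ref{PropRetract}
then gives the retraction.

\paragraph{Case 1: $F_n=A*\gen t$.}
Take $\Gamma$ as in Section~\ref{SecAut}. It suffices to show that $\Phi(A)=A$
implies $\Phi(t)\in At^{\pm1}A$. Write $\Phi(t)=uwu'$, where $u,u'\in A$ and the
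reduced word $w$ begins and ends with letters $t^{\pm1}$. Since $A$ and $w$
generate $F_n$, we have
\[
t=a_0w^{k_1}a_1\cdots w^{k_j}a_j
\]
with $j\ge1$, all $k_i\ne0$, all $a_i\in A$, and $a_i\neq1$ for $0<i<j$. The
reduced form of each $w^{k_i}$ is at least as long as $w$, and it begins and ends
with letters $t^{\pm1}$. So nothing cancels between the factors, and $w$ has
length one.

\paragraph{Case 2: $F_n=A_1*A_2$.}
Let $\Gamma$ consist of roses for $A_1$ and $A_2$ joined by one edge. Then
$H_\Gamma<\Stab(\F)$, and $H_\Gamma$ contains the class of every automorphism
preserving both $A_1$ and $A_2$. It suffices to show that a class fixing $[A_1]$
and $[A_2]$ has such a representative.

Choose $\Phi$ with $\Phi(A_1)=A_1$ and $\Phi(A_2)=wA_2w^{-1}$. We may delete a
terminal subword of $w$ lying in $A_2$. After composing $\Phi$ with conjugation by
an element of $A_1$, we may also delete an initial subword lying in $A_1$. If now
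$w\ne1$, then $w$ begins with a letter of $A_2$ and ends with a letter of $A_1$.
Nothing then cancels in an alternating product of nontrivial elements of $A_1$ and
$wA_2w^{-1}$, so every such product contains a letter of $A_1$. This is
impossible, because these two subgroups generate $F_n$, which contains $A_2$.
Hence $w=1$. \qed

\subsection{Coindex at least two}\label{SecDistortion}

Write $F_n=P_1*\cdots*P_m$ with $m=K+N\ge3$, where $P_i=A_i$ for $i\le K$ and the
other $P_i$ are infinite cyclic. Choose basis elements $a\in P_1$, $b\in P_2$ and
$c\in P_3$. For $u\in\gen{a,b}$, let $\Phi_u$ be the automorphism that acts on
$P_3$ by $g\mapsto ugu^{-1}$ and is the identity on the other $P_i$. Its outer
class fixes every $[P_i]$, so it lies in $\Stab(\F)$.

Let $\Theta$ send $a\mapsto ab$ and $b\mapsto a$, fixing the rest of the basis.
Put $u_k=\Theta^k(a)$, and let $\phi_k$ be the class of $\Phi_{u_k}$. Since
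\[
\Phi_{u_k}=\Theta^k\,\Phi_a\,\Theta^{-k},
\]
the length of $\phi_k$ in $\Out(F_n)$ is $O(k)$. We have $u_0=a$, $u_1=ab$ and
$u_{k+1}=u_ku_{k-1}$, so the exponent sum of $b$ in $u_k$ is the Fibonacci number
$\nu_k$.

Let $Q=P_2*\cdots*P_m$, regarded as the quotient of $F_n$ by the normal closure of
$A_1$. Each element of $\Stab[A_1]$ has a representative preserving $A_1$, and
this induces an automorphism of $Q$. Since $A_1$ is its own normalizer, two such
representatives differ by conjugation by an element of $A_1$, which is trivial in
$Q$. We obtain a homomorphism
\[
q\colon\Stab[A_1]\to\Aut(Q).
\]
The image of $u_k$ in $Q$ is $b^{\nu_k}$. Therefore
\begin{equation}\label{EqPower}
q(\phi_k)=\Psi^{\nu_k},
\end{equation}
where $\Psi\in\Aut(Q)$ conjugates $P_3$ by $b$ and is the identity on the other
factors.

\begin{lemma}\label{LemPowers}
There is $L>0$ such that $\Psi^j$ has word length at least $j/L$ in $\Aut(Q)$ for
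all $j\ge0$.
\end{lemma}

\begin{proof}
Let $Y$ be the chosen basis of $Q$. For $\Delta\in\Aut(Q)$, let $S(\Delta)$ be the
Cayley tree of the basis $\Delta(Y)$; its vertex set is $Q$. Choose a tile
$\tau\subset S(\Delta)$ for $\gen b$ containing the vertex $1$, and define an
integer $\ell(\Delta)$ by $\pi_\tau(c)=b^{\ell(\Delta)}$.

Choose $L$ with $\sum_{y\in Y}\abs{\sigma(y)}_Y\le L$ for every $\sigma$ in a
finite symmetric generating set of $\Aut(Q)$. The identity on vertices extends to
an equivariant map $S(\Delta\sigma)\to S(\Delta)$ of multiplicity at most $L$,
taking an edge labelled $\Delta\sigma(y)$ to the path that spells $\sigma(y)$ in
the letters $\Delta(Y)$. The only bases of $\gen b$ are $\{b\}$ and $\{b^{-1}\}$,
so Lemma~\ref{LemCount}(1), with $x_0=1$ and $x=c$, gives
$\abs{\ell(\Delta\sigma)-\ell(\Delta)}\le L$.

The basis $\Psi^j(Y)$ contains $b$ and $c'=b^jcb^{-j}$. The quotient
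$S(\Psi^j)/\gen b$ is a loop with trees attached, so there is only one tile
containing $1$. Its vertices are the reduced words in $\Psi^j(Y)$ that do not
begin with $b^{\pm1}$. As $c=b^{-j}c'b^j$, we get $\ell(\Psi^j)=-j$. In particular
$\ell$ vanishes at the identity, and the lemma follows.
\end{proof}

Let $H$ be $\Stab(\F)$, or any finitely generated subgroup of it that contains all
the $\phi_k$. The subgroup $H_1=H\cap\Stab[A_1]$ contains the $\phi_k$ and has
index at most $K$ in $H$. It is therefore finitely generated, and $q$ is Lipschitz
on it. By \eqref{EqPower} and Lemma~\ref{LemPowers}, the length of $\phi_k$ in
$H_1$ is at least a positive constant times $\nu_k$. The same holds in $H$,
because the index is finite. Since $\nu_k$ grows exponentially, $H$ is
exponentially distorted in $\Out(F_n)$. This proves Theorem~\ref{ThmCoindex}, and
with it Theorem~\ref{ThmCorank}. \qed

\end{document}
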